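\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{A short proof of non-rationality of verbal subsets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $w$ be a proper group word. Myasnikov and Roman'kov proved that the values of $w$ in a free non-abelian group do not form a rational set. We give a short elementary proof. It works in every free product $A \ast B$ where $A$ has an element of infinite order and $B \neq 1$.
\end{abstract}

\tableofcontents

\section{Introduction}
\label{se:intro}

In this paper we give a simple proof of the theorem of Myasnikov and Roman'kov \cite{MR} that the set $w[F]$ of values of a proper word $w$ in a free non-abelian group $F$ is not rational. They extended it, for non-commutator words, to free products $A \ast B$ in which each factor has an element of infinite order and the rational subsets of each factor form a Boolean algebra. One argument gives both results. It treats all proper words alike, and asks only that $A$ have an element of infinite order and that $B$ be non-trivial.

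The idea is the following. The set $w[G]$ is closed under conjugation, so every element of $G = A \ast B$ is a prefix of some element of $w[G]$. A finite automaton which has read a prefix of an accepted element can reach a terminal state in a bounded number of steps. Hence, if $w[G]$ were rational, finitely many of its translates would cover $G$. A count of syllables shows that these translates miss $aba^2b \cdots a^mb$ for large $m$.

The proof in \cite{MR} goes through positive elements. Its longest part develops sign functions and shows, by induction on rational expressions, that a rational set of positive elements is rational in the positive monoid. It also relies on Bazhenova's theorems on rational sets, on Rhemtulla's gap criterion and, for commutator words, on B.~Baumslag's theorem on normal subgroups of free products. None of these is assumed here. Besides basic facts on free groups, we use only reduced forms in a free product and the description of rational sets by automata.

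Both halves of our argument have predecessors. Counting patterns modulo the exponent of $w$, with a bounded number of exceptions, is the method by which Rhemtulla \cite{Rhe} proved that verbal subgroups of free products have infinite width. It was carried over to hyperbolic groups by Myasnikov and Nikolaev \cite{MN}, and to acylindrically hyperbolic groups by Bestvina, Bromberg and Fujiwara \cite{BBF}. Our count is the one sketched in \cite[Section 1.1]{BBF}, applied to single syllables, as in Rolli's quasimorphisms \cite{Rol}. Completing a path in a bounded number of steps is a standard device of automata theory, and for free groups Lemma \ref{le:prefix} also follows from Benois' theorem \cite{Ben}. A closely related covering result is due to Carvalho \cite{Car}: a rational subset of a free non-abelian group of finite rank has positive density if and only if finitely many of its two-sided translates cover the group. What we add is the observation that conjugation invariance turns rationality into a covering property, which the count then refutes.

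Section \ref{se:pre} fixes the notation. The count is made in Section \ref{se:count}, two lemmas on prefixes are proved in Section \ref{se:prefix}, and the theorems are deduced in Section \ref{se:free}.

\section{Preliminaries}
\label{se:pre}

A {\em word} $w = w(x_1, \ldots, x_n)$ is an element of the free group with basis $x_1, \ldots, x_n$. For a group $G$ put
$$w[G] = \{w(g_1, \ldots, g_n) \mid g_1, \ldots, g_n \in G\}.$$
This set is closed under conjugation. Let $t_i$ be the exponent sum of $x_i$ in $w$, and let $e(w) = \gcd(t_1, \ldots, t_n)$, with $e(w) = 0$ when all $t_i$ vanish. The word $w$ is {\em proper} if $w \neq 1$ and $e(w) \neq 1$. For the remaining words $w[G]$ is $1$ or $G$, since $\sum r_it_i = 1$ gives $w(g^{r_1}, \ldots, g^{r_n}) = g$.

A subset of $G$ is {\em rational} if it is built from finite sets by finitely many unions, products and passages to the generated submonoid. A {\em finite automaton} over $G$ is a finite directed graph with edges labelled by elements of $G$, an initial vertex, and a set of terminal vertices. The label of a path is the product of the labels of its edges. A path is {\em successful} if it runs from the initial vertex to a terminal one. A set is rational if and only if it is the set of labels of the successful paths in some finite automaton (see \cite{Gil}).

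Every $g \in A \ast B$ has a unique {\em reduced form} $g = s_1 \cdots s_r$, $r \geq 0$, in which the {\em syllables} $s_i$ are non-trivial elements taken alternately from the two factors. We write $|g| = r$ and call the elements $s_1 \cdots s_j$, $0 \leq j \leq r$, the {\em prefixes} of $g$.

\section{Free products and syllable counting}
\label{se:count}

\begin{lemma}
\label{le:count}
Let $G = A \ast B$, where $A$ has an element $a$ of infinite order and $B$ has an element $b \neq 1$. If $e(w) \neq 1$ then $w[G]K \neq G$ for every finite set $K \subseteq G$.
\end{lemma}

\begin{proof}
For $k \geq 1$ let $\delta_k(g)$ be the number of syllables of $g$ equal to $a^k$ minus the number equal to $a^{-k}$. Then $\delta_k(g^{-1}) = -\delta_k(g)$, and each syllable contributes to $\delta_k$ for at most one $k$. When two reduced forms are multiplied, mutually inverse syllables cancel in pairs, which changes none of the counts, and then at most one pair of syllables $s, s'$ merges into a syllable $ss'$. So for any $g, h \in G$
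\begin{equation}
\label{eq:add}
\delta_k(gh) = \delta_k(g) + \delta_k(h) \quad \text{for all but at most three } k.
\end{equation}

Let $w$ have $\ell$ letters, and let $|h| \leq N$ for all $h \in K$. Take $g = w(g_1, \ldots, g_n)h$ with $h \in K$. Applying (\ref{eq:add}) $\ell$ times we get
$$\delta_k(g) = t_1\delta_k(g_1) + \cdots + t_n\delta_k(g_n) + \delta_k(h)$$
for all but at most $3\ell$ values of $k$. Also $\delta_k(h) = 0$ for all but at most $N$ values of $k$. Since $1 \notin e(w)\mathbb{Z}$, it follows that $\delta_k(g) = 1$ for at most $3\ell + N$ values of $k$. But
$$\delta_k(aba^2b \cdots a^mb) = 1 \quad \text{for } k = 1, \ldots, m,$$
so $aba^2b \cdots a^mb \notin w[G]K$ when $m > 3\ell + N$.
\end{proof}

\section{Prefixes}
\label{se:prefix}

\begin{lemma}
\label{le:prefix}
Let $L$ be a rational subset of $G = A \ast B$. Then there is a finite set $K \subseteq G$ such that $LK$ contains all prefixes of elements of $L$.
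\end{lemma}

\begin{proof}
Take an automaton for $L$ and subdivide its edges so that all labels lie in $A \cup B$. For each vertex $q$ from which a terminal vertex can be reached, fix the label $h_q$ of one path from $q$ to a terminal vertex. Let $K$ consist of the elements $h_q^{-1}$.

Let $g$ be a prefix of $f \in L$, and take a successful path with label $f$. We claim that some initial segment of it has label $g$. This is clear if $f = 1$. Otherwise cut the path into as few consecutive pieces as possible, each with label in $A \cup B$. Adjacent pieces cannot have labels in a common factor, for then they could be joined. So the labels of the pieces are non-trivial and alternate between the factors. They are therefore the syllables of $f$, and the claim follows.

If the segment with label $g$ ends at $q$, then $gh_q \in L$, that is, $g \in Lh_q^{-1} \subseteq LK$.
\end{proof}

\begin{lemma}
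\label{le:conj}
Let $G = A \ast B$ with $|A| \geq 3$ and $B \neq 1$, and let $1 \neq u \in G$. Then every $g \in G$ is a prefix of a conjugate of $u$.
\end{lemma}

\begin{proof}
Some conjugate $v$ of $u$ begins and ends with a syllable from $A$. Indeed, let $u = u_1 \cdots u_r$ be the reduced form. If $u_1, u_r \in A$, take $v = u$. Otherwise there is $c \in A \setminus \{1, u_1^{-1}, u_r\}$, and we take $v = cuc^{-1}$.

If $g$ is trivial or ends with a syllable from $B$, then it is a prefix of $gvg^{-1}$. If $g$ ends with a syllable from $A$, then it is a prefix of $gbvb^{-1}g^{-1}$, where $1 \neq b \in B$.
\end{proof}

\section{Free groups and free products}
\label{se:free}

\begin{theorem}[Myasnikov and Roman'kov]
\label{th:free}
If $w$ is a proper word and $F$ is a free non-abelian group of any rank, then $w[F]$ is not a rational subset of $F$.
\end{theorem}

Since $F$ is the free product of an infinite cyclic group and a non-trivial free group, this is a case of the next theorem. So is the theorem on free products in \cite{MR}.

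\begin{theorem}
\label{th:product}
Let $G = A \ast B$, where $A$ has an element of infinite order and $B \neq 1$. If $w$ is a proper word, then $w[G]$ is not a rational subset of $G$.
\end{theorem}

\begin{proof}
Let $a \in A$ have infinite order and let $1 \neq b \in B$. By uniqueness of reduced forms, $a$ and $bab^{-1}$ freely generate a free group of rank $2$. Hence $G$ contains free groups of all finite ranks, and since $w \neq 1$ there is an element $u \neq 1$ in $w[G]$. All conjugates of $u$ lie in $w[G]$, so by Lemma \ref{le:conj} every element of $G$ is a prefix of an element of $w[G]$. If $w[G]$ were rational, Lemma \ref{le:prefix} would give $G = w[G]K$ with $K$ finite, contrary to Lemma \ref{le:count}.
\end{proof}

\begin{corollary}
Let $F$ be a free non-abelian group of finite rank. Then the only rational sets of the form $w[F]$ are $1$ and $F$.
\end{corollary}

\begin{proof}
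Both sets are rational, as $F$ is finitely generated. If $w[F]$ is neither of them, then $w$ is proper and Theorem \ref{th:free} applies.
\end{proof}

As in \cite{MR}, the conclusion lifts from quotients.

\begin{corollary}
Let $H$ map onto a group $G$ as in Theorem \ref{th:product}, for instance onto a free non-abelian group. Then no proper word $w$ has a rational set of values in $H$.
\end{corollary}

\begin{proof}
The epimorphism takes $w[H]$ onto $w[G]$. Applied to the edge labels, it would turn an automaton for $w[H]$ into one for $w[G]$.
\end{proof}

\begin{remark}
The element of infinite order can be dispensed with at the price of one citation. Let $G = A \ast B$ with $|A| \geq 3$ and $B \neq 1$, and let $w$ be proper. Rhemtulla's theorem \cite{Rhe} says that the subgroup $w(G) = \langle w[G] \rangle$ has infinite width: there is no $d$ such that each of its elements is a product of at most $d$ values of $w$ and their inverses. In particular $w[G] \neq 1$. If $w[G]$ were rational, Lemmas \ref{le:prefix} and \ref{le:conj} would give $G = w[G]K$ with $K$ finite. Then $w(G) = w[G](K \cap w(G))$ would have finite width, a contradiction. Thus Theorem \ref{th:product} holds for every free product of two non-trivial groups except the infinite dihedral group. That group is a true exception, since its squares form a cyclic subgroup, which is rational.
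\end{remark}

\end{document}
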